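\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CFK}{\mathit{CFK}^{-}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[MOY Relations for Knot Floer Homology]{MOY Relations for the Knot Floer Homology of Singular Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowlin proved Manolescu's conjecture that the untwisted knot Floer homology of a singular braid is isomorphic to its HOMFLY-PT homology. We give a short, elementary proof. The quotient of the edge ring by the non-local ideal is a monoid ring, and a computation with its monomials shows that the knot Floer groups satisfy the two braid-like MOY relations. These relations reduce the theorem to chains of circles, where both sides can be read off. The algebraic form of the theorem is obtained over the integers and over every field.
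\end{abstract}

\maketitle

\section{Introduction}

HOMFLY-PT homology and knot Floer homology categorify the HOMFLY-PT polynomial and the Alexander polynomial. The second polynomial is a specialization of the first, and Dunfield, Gukov, and Rasmussen \cite{DGR} predicted a corresponding relationship between the homology theories. A version of their prediction has been proved by Beliakova, Putyra, Robert, and Wagner \cite{BPRW}.

Each theory can be built from an oriented cube of resolutions of a braid diagram (\cite{KR}, \cite{OS}, \cite{Man}). A vertex of the cube is a singular braid $S$, to which the two theories assign bigraded groups $H_H(S)$ and $H_F(S)$. Manolescu \cite{Man} showed that, up to exterior algebra factors, these groups are
\[ \Tor^R(R/L,R/Q) \qquad\text{and}\qquad \Tor^R(R/L,R/N). \]
Here $R$ is the polynomial ring on the edges of $S$. The ideals $L$ and $Q$ have generators attached to single vertices, while the \emph{non-local} ideal $N$ has a generator for every set of vertices. Manolescu conjectured that the two groups agree, and he proved this for $\Tor_0$. Dowlin established the isomorphism in all degrees.

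\begin{thm}[Dowlin \cite{Dow}]\label{main}
For every complete resolution $S$ of a braid diagram, there is an isomorphism of bigraded rational vector spaces
\[ H_F(S)\cong H_H(S)\langle 1\rangle, \]
where $\langle 1\rangle$ replaces the bigrading $(gr_q,gr_h)$ by $(gr_q+gr_h,gr_h)$.
\end{thm}

Dowlin's proof, which is the only earlier one we know of, filters the Floer complex by extra basepoints. He identifies the first page of the resulting spectral sequence by extending Wagner's categorified composition product \cite{Wag}, using Rasmussen's $sl_n$ differentials \cite{Ras}. He then forces the spectral sequence to collapse by constructing a family of $sl_n$-like differentials from holomorphic discs.

In this paper we give a direct proof which needs none of these tools. The MOY relations \cite{MOY} for a bigon and a triangle determine $H_H(S)$ recursively, so the task is to prove the same two relations for $H_F(S)$. The apparent obstacle is that $N$ is not local. However, $R/N$ is the subring of the group ring of $H^1(S;\Z)$ generated by the edges. Expanding a vertex into a bigon or a triangle adds one Laurent variable to this group ring, whatever the rest of $S$ looks like. Sorting monomials by their degree in that variable gives both relations.

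From Floer theory we take only the description of $H_F(S)$ in terms of $N$, which was the starting point of Manolescu's conjecture. The rest is self-contained and works over the integers, so we also get an integral form of Dowlin's theorem.

\begin{cor}\label{torcor}
Over $\Z$, and over any field, there are isomorphisms
\[ \Tor^R_i(R/L,R/N)_j\cong \Tor^R_i(R/L,R/Q)_{i+j} \]
for all $i$ and $j$, where the outer subscript is the polynomial degree.
\end{cor}

The closest earlier work in method is Gilmore's. She proved MOY relations for a version of $R/(L+N)$ with twisted coefficients, a setting in which the higher Tor groups vanish \cite{Gil1}; these twisted algebras were later made functorial for foams in \cite{BPRW}. She also expressed $N$ as an ideal quotient of $Q$ \cite{Gil2}, which is closely related to Lemma \ref{monoid} below. The recursion on braid words comes from Wu \cite{Wu} and is also used in \cite{Ras}. As in \cite{Dow}, the isomorphism is not canonical, and we make no claim about $R$-module structures or the edge maps of the cube.

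Section \ref{secH} recalls the MOY relations for HOMFLY-PT homology, and Section \ref{secrec} gives the recursion. The new argument is in Section \ref{secF}.

\section{The HOMFLY-PT Homology of a Singular Braid}\label{secH}

\subsection{Gradings and Koszul Complexes}

Let $\kk$ be a field or $\Z$. Our complexes have a homological degree $i$ and a polynomial degree $j$, and differentials have bidegree $(-1,0)$. We write $z^it^jC$ for $C$ shifted up by $(i,j)$, and a sum of such monomials denotes a direct sum of shifts. The symbol $\simeq$ means quasi-isomorphic.

Let $C$ be a module or a complex over a graded ring $P$. For homogeneous elements $f_1,\dots,f_r$ of $P$, the Koszul complex is
\[ K(f_1,\dots,f_r;C)=C\otimes_P\bigotimes_{l=1}^r\Big(zt^{\deg f_l}P\xrightarrow{\ f_l\ }P\Big). \]
An element keeps its assigned degree even if it is zero. We use the following standard facts without comment. Adding a multiple of one $f_l$ to another does not change the complex up to isomorphism. A non-zero-divisor $f_l$ on a module $C$ can be dropped if $C$ is replaced by $C/f_lC$. An element $f_l=0$ contributes a factor of $1+zt^{\deg f_l}$. Finally, $K(f_1,\dots,f_r;-)$ preserves $P$-linear quasi-isomorphisms.

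\subsection{The Complex}

A complete resolution $S$ of a braid diagram on $n$ strands is the closure $S(w)$ of a word $w$ in letters $\sigma_1,\dots,\sigma_{n-1}$, where $\sigma_p$ is a 4-valent vertex joining strands $p$ and $p+1$. It is an oriented graph whose edges may be subdivided by 2-valent vertices, and every component has at least one vertex. Let $V$, $V_4$, and $E$ be the sets of vertices, 4-valent vertices, and edges, and let $k(S)$ be the number of components.

Let $R=\kk[U_e:e\in E]$, with $\deg U_e=1$. For a vertex $v$, put
\[ L(v)=\sum_{e\text{ out of }v}U_e-\sum_{e\text{ into }v}U_e,\qquad Q(v)=\prod_{e\text{ out of }v}U_e-\prod_{e\text{ into }v}U_e. \]
The unreduced HOMFLY-PT homology $H_H(S)$ is the homology of
\[ C_H(S)=K\big(\{L(v)\}_{v\in V},\{Q(v)\}_{v\in V_4};R\big). \]
Subdividing an edge adds a variable together with a linear form that eliminates it, so it does not change $H_H(S)$.

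Up to an overall shift, the bigrading in \cite{Dow} is $(gr_q,gr_h)=(2j-2i,-2i)$. In our gradings, therefore,
\[ H_H(S)\langle1\rangle_{i,j}=H_H(S)_{i,i+j}. \]
This regrading commutes with $t$ and replaces $z$ by $z/t$.

\subsection{Bigons and Triangles}\label{local}

Suppose that $H$ assigns a bigraded $\kk$-module to each singular braid and is unchanged by subdivision. Write $H(w)$ for $H(S(w))$. We say that $H$ \emph{satisfies the MOY relations} if, for all $w$ and $p$ and for $p'=p\pm1$,
\begin{align}
H(w\sigma_p\sigma_p)&\cong(1+t)H(w\sigma_p),\label{moy2}\\
H(w\sigma_p\sigma_{p'}\sigma_p)\oplus tH(w\sigma_{p'})&\cong H(w\sigma_{p'}\sigma_p\sigma_{p'})\oplus tH(w\sigma_p).\label{moy3}
\end{align}

The following notation will serve for both homology theories. We identify edges with their variables, and we subdivide so that all the named edges are distinct. Put $s=x_1+x_2$ in both cases below.

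\emph{The bigon.} The graph $S=S(w\sigma_p\sigma_p)$ contains vertices
\[ v_1\colon x_1,x_2\to a,b,\qquad v_2\colon a,b\to y_1,y_2, \]
where incoming edges are listed first. In $S'=S(w\sigma_p)$ they are replaced by one vertex $v'\colon x_1,x_2\to y_1,y_2$.

\emph{The triangle.} The graph $S=S(w\sigma_p\sigma_{p'}\sigma_p)$ contains vertices
\[ v_1\colon x_1,x_2\to a,b,\qquad v_2\colon b,x_3\to c,y_3,\qquad v_3\colon a,c\to y_1,y_2. \]
In $S'=S(w\sigma_p)$ they are replaced by $v'$ and a 2-valent vertex $x_3\to y_3$. Let $S_*$ be the graph in which they are replaced by one 6-valent vertex (Figure \ref{fig}). Let $\epsilon_r$ be the $r$th elementary symmetric polynomial in $y_1,y_2,y_3$ minus the one in $x_1,x_2,x_3$, and put
\begin{equation}\label{dh}
d=y_3-x_3,\qquad h=\epsilon_2-y_3\epsilon_1=y_1y_2-x_1x_2+d(s-y_3).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,>=stealth,every node/.style={font=\small}]
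\foreach \o/\name in {0/S,4.5/S_*,9/S'}{
  \foreach \r in {1,2,3}{
    \node[below] at (\o+\r-1,0) {$x_\r$};
    \node[above] at (\o+\r-1,3) {$y_\r$};}
  \node at (\o+1,-1) {$\name$};}
\draw (0,0)--(.5,.7)--(1,0);
\draw (.5,.7) to[bend left=40] node[left]{$a$} (.5,2.3);
\draw (.5,.7)--node[below right=-2pt]{$b$}(1.5,1.5)
      --node[above right=-2pt]{$c$}(.5,2.3);
\draw[->] (2,0)--(1.5,1.5)--(2,3);
\draw[<->] (0,3)--(.5,2.3)--(1,3);
\draw[->] (4.5,0)--(6.5,3);
\draw[->] (5.5,0)--(5.5,3);
\draw[->] (6.5,0)--(4.5,3);
\draw[->] (9,0)--(10,3);
\draw[->] (10,0)--(9,3);
\draw[->] (11,0)--(11,3);
\foreach \u/\v in {.5/.7,1.5/1.5,.5/2.3,5.5/1.5,9.5/1.5,11/1.5}
  \fill (\u,\v) circle (2.2pt);
\end{tikzpicture}
\caption{The triangle for $p'=p+1$. For $p'=p-1$ the pictures are reflected.}\label{fig}
\end{figure}

Exchanging $p$ and $p'$ changes neither $S_*$ nor the $\epsilon_r$. To prove \eqref{moy3}, it is therefore enough to write $H(S)$ as the direct sum of $tH(S')$ and a module which depends only on $S_*$ and the $\epsilon_r$. In a Koszul complex, dots will stand for the elements attached to the vertices outside the bigon or triangle.

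The next lemma is due to Khovanov and Rozansky \cite{KR}. We include a proof that is valid over $\Z$.

\begin{lem}\label{HMOY}
$H_H$ satisfies the MOY relations.
\end{lem}

\begin{proof}
Let $P$ be the edge ring of $S'$, and let $P'=P[b]/((b-x_1)(b-x_2))$, which is free over $P$ on $1$ and $b$. For the bigon, $L(v_1),Q(v_1)$ is a regular sequence with quotient $P'$. In this quotient $L(v_2)=L(v')$ and $Q(v_2)=Q(v')$, which proves \eqref{moy2}.

For the triangle, $L(v_1),Q(v_1),L(v_2)$ is a regular sequence with quotient $P'$. There we have $a=s-b$ and $c=b-d$, so
\[ L(v_3)=\epsilon_1,\qquad Q(v_2)+Q(v_3)=h,\qquad Q(v_2)=d(b-y_3). \]
Take the basis $1,a-y_3$ in the source and the basis $b-y_3,1$ in the target. Then multiplication by $Q(v_2)$ on $P'$ is diagonal, with entries $d$ and
\[ (y_3-x_1)(y_3-x_2)(y_3-x_3)=\epsilon_3-y_3\epsilon_2+y_3^2\epsilon_1. \]
Hence $C_H(S)\simeq tK(\epsilon_1,h,d,\dots;P)\oplus K(\epsilon_1,\epsilon_2,\epsilon_3,\dots;P)$. The first summand is $tC_H(S')$, because $\epsilon_1\equiv L(v')$ and $h\equiv Q(v')$ modulo $d$.
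\end{proof}

\section{A Recursion on Singular Braids}\label{secrec}

The MOY relations determine a theory from its values on a very small family of graphs (compare \cite{Wu}).

\begin{lem}\label{unique}
Suppose that $H$ and $H'$ satisfy the MOY relations and are finitely generated in each bidegree. If $H(w)\cong H'(w)$ whenever $w$ has no repeated letter, then $H(w)\cong H'(w)$ for all $w$.
\end{lem}

\begin{proof}
We induct on the sum of the indices of the letters of $w$. Rotating $w$ cyclically, or exchanging adjacent letters whose indices differ by at least 2, does not change $S(w)$.

Suppose that $w$ has a repeated letter. Call a cyclic subword $\sigma_pu\sigma_p$ a \emph{gap} if $u$ contains neither $\sigma_p$ nor $\sigma_{p+1}$. A gap exists: if $\sigma_p$ is the repeated letter of largest index, its occurrences cut the cyclic word into at least two arcs, and at most one arc contains $\sigma_{p+1}$.

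Choose a gap with $p$ minimal. Then $u$ contains $\sigma_{p-1}$ at most once, since two successive occurrences would bound another gap. All other letters of $u$ commute with $\sigma_p$. We may therefore assume that $w$ ends in $\sigma_p\sigma_p$ or in $\sigma_p\sigma_{p-1}\sigma_p$. The other words in the corresponding relation \eqref{moy2} or \eqref{moy3} have smaller index sum, so $H$ and $H'$ agree on them. Finitely generated $\kk$-modules can be cancelled from direct sums, so $H(w)\cong H'(w)$.
\end{proof}

Now let $w$ consist of $m$ distinct letters. Then $S=S(w)$ is a union of $n$ circles, and the $p$th circle touches the next one at a single point exactly when $\sigma_p$ occurs in $w$. Thus $k(S)=n-m$, and the circles form a basis of $H_1(S;\Z)$. Let $\xi_1,\dots,\xi_n$ be the dual basis of $H^1(S;\Z)$. Each edge of the $p$th circle, regarded as a cochain, represents $\xi_p$.

The form $L(v)$ is the coboundary of $v$. If we omit one vertex from each component, the remaining $L(v)$ are a basis for the coboundaries, which are a direct summand of $\Z^E$. They therefore form a regular sequence in $R$ with quotient $\kk[\xi_1,\dots,\xi_n]$. The $n-m$ omitted $L(v)$ and the $m$ elements $Q(v)$ all vanish in this quotient, so
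\begin{equation}\label{base}
H_H(w)\cong(1+zt)^{n-m}(1+zt^2)^m\,\kk[\xi_1,\dots,\xi_n].
\end{equation}

\section{The Knot Floer Homology of a Singular Braid}\label{secF}

\subsection{The Complex and Its Algebraic Model}

As in \cite{Dow}, let $\CFK(S)$ be the untwisted knot Floer complex of the split union of $S$ with a marked unknot, with the variable of the unknot set to zero. Then $H_F(S)$ is the homology of
\[ C_F(S)=K\big(\{L(v)\}_{v\in V_4};\CFK(S)\big). \]
In terms of the Maslov and Alexander gradings, $i=gr_M-2gr_A$ and $j=-gr_A$, so that again $(gr_q,gr_h)=(2j-2i,-2i)$. These are relative gradings, and the next theorem fixes our choice of overall shift.

For $W\subseteq V$, let $\Out(W)$ be the set of edges from $W$ to its complement, and $\In(W)$ the set of edges from the complement to $W$. The non-local ideal $N\subset R$ is generated by the elements
\[ N(W)=\prod_{e\in\Out(W)}U_e-\prod_{e\in\In(W)}U_e. \]

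\begin{thm}[Ozsv\'ath--Szab\'o \cite{OS}, Manolescu \cite{Man}]\label{model}
As complexes of $R$-modules,
\[ \CFK(S)\simeq(1+z)^{k(S)}R/N. \]
\end{thm}

This combines two published statements. First, the Floer homology of a connected singular braid with a marked outer edge is $R/N$, supported in one value of $i$ (\cite[Section 3]{OS}, \cite[Section 2]{Man}). Those papers use only the sets $W$ which avoid the marked point, but this gives the same ideal because $N(V\setminus W)=-N(W)$. Second, the complex of a split union is the tensor product of the complexes of its components, with a factor $H_*(S^1)=(1+z)\kk$ for each component after the first \cite[Lemma 2.2]{Man}. Here the first component is the extra unknot. Signs are discussed in Remark \ref{signs}.

It follows that $H_F(S)$ is the homology of
\[ F(S)=(1+z)^{k(S)}K\big(\{L(v)\}_{v\in V_4};R/N\big). \]
From now on we work with $F(S)$, and we use it to define $H_F(S)$ over an arbitrary $\kk$.

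\subsection{The Non-Local Ideal and a Monoid Ring}

Let $G$ be an oriented graph with equally many incoming and outgoing edges at each vertex, such as $S$ or $S_*$. Let $\Gamma(G)$ be the group $H^1(G;\Z)$, written multiplicatively. It is generated by the $U_e$, with one relation for each vertex, equating the product of the outgoing edges with the product of the incoming edges. It is free abelian of rank $|E|-|V|+k(G)$. For $u,u'\in\Z^E$, the monomials $U^u$ and $U^{u'}$ agree in $\Gamma(G)$ exactly when $u-u'=\delta\phi$ for some $\phi\colon V\to\Z$, where
\[ \delta\phi(e)=\phi(\text{tail of }e)-\phi(\text{head of }e). \]

Let $M\subset\Gamma(G)$ be the monoid generated by the $U_e$, and put $A(G)=\kk[M]$. This is a graded subring of the Laurent polynomial ring $\kk[\Gamma(G)]$, so it is a domain. It is unchanged by subdivision. The next two lemmas are instances of standard facts about toric ideals and unimodular configurations (see \cite{Stu}).

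\begin{lem}\label{monoid}
$R/N=A(S)$.
\end{lem}

\begin{proof}
The two exponents in $N(W)$ differ by $\delta1_W$, so $N$ lies in the kernel of $R\to A(S)$. This kernel is spanned by the binomials $U^u-U^{u'}$ with $u,u'\ge0$ and $u-u'=\delta\phi$. We show that they lie in $N$ by induction on $\max\phi-\min\phi$. If $\phi$ is constant, then $u=u'$. Otherwise, let $W$ be the set where $\phi$ is maximal. For $e\in\Out(W)$ we have $u_e\ge\delta\phi(e)\ge1$. Hence $u''=u-\delta1_W$ is non-negative, and $U^u-U^{u''}$ is a multiple of $N(W)$. Since $u''-u'=\delta(\phi-1_W)$, induction applies to $U^{u''}-U^{u'}$.
\end{proof}

\begin{lem}\label{convex}
Let $\tau\in\Gamma(G)$ and $r\ge1$. If $\mu$ and $\tau^r\mu$ lie in $M$, then so does $\tau^l\mu$ for $0\le l\le r$.
\end{lem}

\begin{proof}
Write $\mu=U^u$, $\tau^r\mu=U^{u'}$, and $\tau=U^\gamma$, with $u,u'\ge0$ and $u'=u+r\gamma+\delta\phi$. Then
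\[ u+l\gamma+\delta(\tfrac lr\phi)=(1-\tfrac lr)u+\tfrac lru'\ge0. \]
Rounding the values of $\frac lr\phi$ down to integers changes each coordinate by less than 1. The result is a non-negative integer vector which represents $\tau^l\mu$.
\end{proof}

\begin{cor}\label{exact}
Let $A=A(G)$ and $\tau\in\Gamma(G)$, and put $A_r=A+\tau A+\dots+\tau^rA\subset\kk[\Gamma(G)]$.
\begin{enumerate}
\item[(a)] For $r\ge0$, the following sequence is exact:
\[ 0\to A_r\xrightarrow{(-\tau,\,1)}A_{r+1}\oplus A_{r+1}\xrightarrow{(1,\,\tau)}A_{r+2}\to0. \]
\item[(b)] The $A$-module $A_1/(1-\tau)A$ is isomorphic to the image of $A$ in $\kk[\Gamma(G)/\langle\tau\rangle]$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Only exactness in the middle needs proof, and it says that $A_{r+1}\cap\tau A_{r+1}\subseteq\tau A_r$. These modules are spanned by monomials. A monomial in the intersection but not in $\tau A_r$ would lie in both $M$ and $\tau^{r+2}M$. By Lemma \ref{convex} it would then lie in $\tau M$, a contradiction.

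(b) Setting $\tau=1$ maps $A_1$ onto the stated image and kills $(1-\tau)A$. Since $A_1=A+(1-\tau)A$, it remains to consider the kernel on $A$. This is spanned by the elements
\[ \mu-\tau^r\mu=(1-\tau)(\mu+\tau\mu+\dots+\tau^{r-1}\mu) \]
with $r\ge1$ and $\mu,\tau^r\mu\in M$. They lie in $(1-\tau)A$ by Lemma \ref{convex}.
\end{proof}

\begin{rem}\label{signs}
Theorem \ref{model} is stated over $\F_2$ in \cite{Man}. Over $\Q$, where it is also used in \cite{Dow}, the moduli spaces are oriented so that $\alpha$- and $\beta$-degenerations have opposite signs \cite{AE}. The split union formula has the same proof with these signs, and the computation of \cite{OS} is carried out over $\Z$ in \cite{BPRW}.

The connected case can also be deduced from its mod 2 version. By universal coefficients and Nakayama's lemma, the homology over $\Z_{(2)}$ lies in one value of $i$ and is a $\Z_{(2)}$-free cyclic module $R/I$ which reduces to $R/N$ mod 2. Each $U_e$ acts injectively mod 2, hence injectively. Each $Q(v)$ lies in $I$, because discs through the $X$-marking at $v$ give a null-homotopy of it. Lemma \ref{monoid} now gives $N\subseteq I$, and comparing ranks gives $N=I$.
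\end{rem}

\subsection{The MOY Relations for Knot Floer Homology}

We return to the notation of Section \ref{local}.

\begin{lem}\label{bigon}
For the bigon, $F(S)\simeq(1+t)F(S')$.
\end{lem}

\begin{proof}
Put $A=A(S')$. Eliminating $b=x_1x_2/a$ from the presentation of $\Gamma(S)$ gives $\kk[\Gamma(S)]=\kk[\Gamma(S')][a^{\pm1}]$. The elements $1,a,b,a^2,b^2,\dots$ have distinct degrees in $a$, so they are linearly independent over $A$. They span $A[a,b]/(ab-x_1x_2)$, so this ring is $A(S)$.

The element $L(v_1)=a+b-s$ of this domain is non-zero. The quotient by it is $A[b]/((b-x_1)(b-x_2))\cong(1+t)A$, and there $L(v_2)=L(v')$. Finally, $k(S)=k(S')$.
\end{proof}

\begin{lem}\label{triangle}
For the triangle,
\[ F(S)\simeq tF(S')\ \oplus\ (1+z)^{k(S_*)}K\big(\epsilon_1,\epsilon_2,\dots;A(S_*)\big). \]
\end{lem}

\begin{proof}
Put $A=A(S_*)$, $B=A(S)$, and $\tau=x_3/y_3\in\Gamma(S_*)$, and define $A_r$ as in Corollary \ref{exact}. In $\Gamma(S)$, the relations at $v_1$ and $v_3$ eliminate $b=x_1x_2/a$ and $c=y_1y_2/a$. The relation at $v_2$, which reads $c=\tau b$, then becomes the relation at the 6-valent vertex. Thus
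\[ B=A[a,b,c]\subset\kk[\Gamma(S_*)][a^{\pm1}]. \]
Let $B_r$ be the part of $B$ of degree $r$ in $a$, and let $B_{[l,r]}=B_l\oplus\dots\oplus B_r$, which is zero if $l>r$. Since $ab$ and $ac$ lie in $A$,
\[ B_r=a^rA,\qquad B_{-r}=b^rA_r\qquad(r\ge0). \]
We will compute $K=K(f,g;B)$ as a complex of $A$-modules, where
\[ f=L(v_1)=a-s+b,\qquad g=L(v_2)=d+c-b=(1-\tau)(y_3-b). \]
Write $\theta_f$ and $\theta_g$ for the Koszul generators.

\emph{Step 1: Truncation.} Since $f\in B_{[-1,1]}$ and $g\in B_{[-1,0]}$, the complex $K$ is the increasing union of the subcomplexes
\[ K^r=\Big(B_{[1-r,r]}\,\theta_f\theta_g\longrightarrow B_{[-r,r]}\,\theta_f\oplus B_{[-r,r+1]}\,\theta_g\longrightarrow B_{[-r-1,r+1]}\Big),\qquad r\ge0. \]
The quotient $K^{r+1}/K^r$ is the direct sum of the two complexes
\begin{gather*}
B_{r+1}\xrightarrow{(-d,\,a)}B_{r+1}\oplus B_{r+2}\xrightarrow{(a,\,d)}B_{r+2},\\
B_{-r}\xrightarrow{(b-c,\,b)}B_{-r-1}\oplus B_{-r-1}\xrightarrow{(b,\,c-b)}B_{-r-2}.
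\end{gather*}
The first is acyclic because $a\colon B_{r+1}\to B_{r+2}$ is bijective. In the second, replacing $\theta_g$ by $\theta_f+\theta_g$ turns the maps into $(-c,b)$ and $(b,c)$. After dividing by powers of $b$, this is the exact sequence of Corollary \ref{exact}(a). Hence $K\simeq K^0$.

\emph{Step 2: Diagonalization.} We have
\[ K^0=\big(A\theta_f\oplus A\theta_g\oplus Aa\theta_g\longrightarrow aA\oplus bA_1\oplus A\big). \]
The source has the basis $\theta_f$, $\theta_g$, $\theta_h=(a-y_3)\theta_g-d\theta_f$. Since $y_3A_1=y_3A+x_3A\subseteq A$, the target is also the direct sum $fA\oplus(y_3-b)A_1\oplus A$. From \eqref{dh} and the identities $ag=ad+y_1y_2-x_1x_2$ and $y_3g=d(y_3-b)$, we find that the differential is
\[ \theta_f\mapsto f,\qquad \theta_g\mapsto(y_3-b)(1-\tau),\qquad\theta_h\mapsto(a-y_3)g-df=h. \]
So $K^0$ splits into three summands, of which the first is acyclic. This gives
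\[ K\simeq tJ\oplus K(h;A),\qquad\text{where } J=\big(zA\xrightarrow{1-\tau}A_1\big). \]

\emph{Step 3: Identification of $J$.} The presentations show that $\Gamma(S')=\Gamma(S_*)/\langle\tau\rangle$, so $H_0(J)=A(S')$ by Corollary \ref{exact}(b). The graph $S'$ has the same edges as $S_*$ and one more vertex. If $\tau\ne1$, then $1-\tau$ is injective, and the rank of $\Gamma$ drops by one, so $k(S')=k(S_*)$. If $\tau=1$, then $J=(1+z)A$, and the rank does not drop, so $k(S')=k(S_*)+1$. In both cases
\[ (1+z)^{k(S_*)}J\simeq(1+z)^{k(S')}A(S'). \]

To finish, note that $k(S)=k(S_*)$ and $L(v_1)+L(v_2)+L(v_3)=\epsilon_1$. Therefore
\[ F(S)\cong(1+z)^{k(S_*)}K(\epsilon_1,\dots;K), \]
where $\epsilon_1$ and the elements indicated by dots lie in $A$. The summand $tJ$ of $K$ contributes $tF(S')$, because $\epsilon_1=L(v')$ in $A(S')$. The summand $K(h;A)$ contributes the other term, because $h\equiv\epsilon_2$ modulo $\epsilon_1$.
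\end{proof}

\begin{ex}
Let $S$ be the closure of $\sigma_1\sigma_2\sigma_1$ on three strands. Then $x_r=y_r$ in $A=A(S_*)=\kk[x_1,x_2,x_3]$, so $\tau=1$ and $\epsilon_1=\epsilon_2=0$. Lemma \ref{triangle} gives
\[ H_F(S)\cong t(1+z)^2(1+zt)A\oplus(1+z)(1+zt)(1+zt^2)A=(1+t)(1+z)(1+zt)^2A. \]
Applying Lemma \ref{bigon} to the rotated word $\sigma_2\sigma_1\sigma_1$ gives the same answer.
\end{ex}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We prove that $H_F(S)\cong H_H(S)\langle1\rangle$ over any $\kk$. Both sides are finitely generated in each bidegree. They satisfy the MOY relations by Lemmas \ref{bigon} and \ref{triangle} and by Lemma \ref{HMOY}. By Lemma \ref{unique}, we may assume that $S=S(w)$, where $w$ consists of $m$ distinct letters.

In that case every edge of the $p$th circle represents $\xi_p\in H^1(S;\Z)$. Thus $A(S)=\kk[\xi_1,\dots,\xi_n]$, and every $L(v)$ vanishes in this ring. Since $k(S)=n-m$,
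\[ H_F(S)\cong(1+z)^{n-m}(1+zt)^m\,\kk[\xi_1,\dots,\xi_n]. \]
This is \eqref{base} with $z$ replaced by $z/t$.
\end{proof}

It remains to translate the result into Tor groups. In \cite{Man}, one 2-valent vertex on an outer edge of each component of $S$ is a cut point. The ideal $L$ is generated by the $L(v)$ with $v\in V_4$, and $Q$ is generated by the $Q(v)$ at all vertices other than the cut points.

\begin{proof}[Proof of Corollary \ref{torcor}]
Put $k=k(S)$. The generators of $L$ omit a vertex from each component, so they form a regular sequence. Hence
\[ H_F(S)\cong(1+z)^k\Tor^R(R/L,R/N). \]
In $C_H(S)$, the form $L(v)$ at a cut point is minus the sum of the other $L(v)$ on its component, so it contributes a factor of $1+zt$. The rest of the complex computes $\Tor^R(R/L,R/Q)$ by \cite[Theorem 1.2]{Man}. Hence
\[ H_H(S)\langle1\rangle\cong(1+z)^k\big(\Tor^R(R/L,R/Q)\langle1\rangle\big). \]
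The left-hand sides are isomorphic, and the factor $(1+z)^k$ cancels by induction on $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} A. Alishahi and E. Eftekhary, \emph{A refinement of sutured Floer homology}, J. Symplectic Geom. \textbf{13} (2015), 609--743.

\bibitem{BPRW} A. Beliakova, K. Putyra, L.-H. Robert, and E. Wagner, \emph{A proof of Dunfield--Gukov--Rasmussen conjecture}, J. Eur. Math. Soc., doi:10.4171/JEMS/1626; arXiv:2210.00878.

\bibitem{Dow} N. Dowlin, \emph{Knot Floer homology and Khovanov--Rozansky homology for singular links}, Algebr. Geom. Topol. \textbf{18} (2018), 3839--3885; arXiv:1511.08953.

\bibitem{DGR} N. Dunfield, S. Gukov, and J. Rasmussen, \emph{The superpolynomial for knot homologies}, Experiment. Math. \textbf{15} (2006), 129--159.

\bibitem{Gil1} A. Gilmore, \emph{Invariance and the knot Floer cube of resolutions}, Quantum Topol. \textbf{7} (2016); arXiv:1007.2609.

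\bibitem{Gil2} A. Gilmore, \emph{Framed graphs and the non-local ideal in the knot Floer cube of resolutions}, Algebr. Geom. Topol. \textbf{15} (2015); arXiv:1308.3266.

\bibitem{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

\bibitem{Man} C. Manolescu, \emph{An untwisted cube of resolutions for knot Floer homology}, Quantum Topol. \textbf{5} (2014), 185--223; arXiv:1108.0032.

\bibitem{MOY} H. Murakami, T. Ohtsuki, and S. Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. \textbf{44} (1998), 325--360.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{A cube of resolutions for knot Floer homology}, J. Topol. \textbf{2} (2009), 865--910.

\bibitem{Ras} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

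\bibitem{Wag} E. Wagner, \emph{Khovanov--Rozansky graph homology and composition product}, J. Knot Theory Ramifications \textbf{17} (2008), 1549--1559.

\bibitem{Wu} H. Wu, \emph{Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3365--3389.

\end{thebibliography}

\end{document}
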